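\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Qh}{Q_{\mathrm{hor}}}
\newcommand{\Qv}{Q_{\mathrm{ver}}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Weyl law for discrete cusps]{A Weyl law for discrete cusps\\
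over an unbounded base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{discrete magnetic Laplacian, discrete cusp, Weyl law,
essential spectrum, density of states}

\begin{abstract}
We study the magnetic Laplacian on the discrete cusps of Gol\'enia and Truc,
without assuming that the Laplacian of the base is bounded or that the fibre
is finite. We compute the essential spectrum and prove a two-sided estimate
for the counting function which is uniform in the base, with or without
holonomy. This leads to new Weyl constants. We also give necessary and
sufficient conditions for the asymptotic of Gol\'enia and Truc to persist.
\end{abstract}

\maketitle

\section{Introduction}

On a manifold with cusps, a magnetic potential can make the spectrum of the
Laplacian discrete, and the eigenvalues then obey a Weyl law \cite{GM, MT}.
Gol\'enia and Truc \cite{GT} found the same effect on weighted graphs. In
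their model the motion along the cusp has bounded energy, so it does not
affect the leading behaviour of the eigenvalues. Here we lift this
restriction and compute the contribution of that motion.

A \emph{graph} $\Gc=(\Ec,\Vc,m)$ consists of a countable set $\Vc$,
symmetric edge weights $\Ec:\Vc\times\Vc\to[0,\infty)$, and a mass
$m:\Vc\to(0,\infty)$. We write $x\sim y$ when $\Ec(x,y)>0$ and set
$\deg_\Gc(x):=m(x)^{-1}\sum_y\Ec(x,y)$. Graphs are always connected, locally
finite, and loopless. Given an antisymmetric function $\theta$ on the edges
with values in $\R/2\pi\Z$, the \emph{magnetic Laplacian}
$\Delta_{\Gc,\theta}$ is the operator in $\ell^2(\Vc,m)$ associated with the
closure of
\[
Q_{\Gc,\theta}(f):=\frac12\sum_{x,y}\Ec(x,y)
\big|f(x)-e^{\rmi\theta(x,y)}f(y)\big|^2,
\qquad f\mbox{ finitely supported}.
\]
The \emph{holonomy} $\Hol_\theta$ sends a cycle to the sum of $\theta$ along
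it.

Take an infinite graph $\Gc_1=(\Ec_1,\Vc_1,m_1)$, the \emph{base}, a graph
$\Gc_2=(\Ec_2,\Vc_2,m_2)$, the \emph{fibre}, potentials
$\theta_1,\theta_2$, and a non-empty set $\Ic\subset\Vc_2$. The product
$\Gc=\Gc_1\times_\Ic\Gc_2$ of \cite{GT} has vertex set $\Vc_1\times\Vc_2$
and
\[
\left\{\begin{array}{rl}
m(x,y):=&m_1(x)m_2(y),\\
\Ec((x,y),(x',y')):=&\Ec_1(x,x')\delta_{y,y'}1_\Ic(y)
+\delta_{x,x'}\Ec_2(y,y').
\end{array}\right.
\]
Its potential $\theta$ is $\theta_1$ on edges of the first kind and
$\theta_2$ on the others. We abbreviate
\begin{gather*}
H:=\Delta_{\Gc,\theta},\qquad A:=\Delta_{\Gc_1,\theta_1},\qquad
L:=\Delta_{\Gc_2,\theta_2},\\
B:=1_\Ic/m_2,\qquad w:=1/m_1,\qquad H_0:=w\otimes L,
\end{gather*}
so that $H=A\otimes B+H_0$ on finitely supported functions. A discrete cusp
in the sense of \cite{GT} satisfies:
\begin{itemize}
\item[(H1)] $m_1(x)\to0$ as $x\to\infty$,
\item[(H2)] $\Vc_2$ is finite,
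\item[(H3)] $\deg_{\Gc_1}$ is bounded, i.e., $A$ is bounded.
\end{itemize}
Under these hypotheses, the main theorem of \cite{GT} says that
$\Dc(H^{1/2})=\Dc(H_0^{1/2})$ and that $H$ has compact resolvent exactly
when $\Hol_{\theta_2}\neq0$. In that case the form-domain is also that of
$\deg_\Gc$, the difference $\lambda_k(H)-\lambda_k(H_0)$ is bounded, and
\begin{equation}\label{e:GT}
\lim_{k\to\infty}\frac{\lambda_k(H)}{\lambda_k(H_0)}=1.
\end{equation}
The proof rests on the boundedness of $H-H_0$. Later, \cite{BGKLM}
characterized the magnetic graphs whose form-domain is that of the degree;
this locates the eigenvalues up to multiplicative constants. The papers
\cite{AEG, AEG2} analyze the continuous spectrum of cusps and funnels built
on exponentially weighted half-lines, for which $A$ is again bounded.

We drop (H3), and we weaken (H2) to
\begin{itemize}
\item[(H2$'$)] $\Ic$ is finite and $L$ has compact resolvent.
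\end{itemize}
Our central result, Theorem \ref{t:main}, compares the counting function of
$H$ with a phase-space volume built from the family $L+sB$, $s\geq0$. It
holds for every base satisfying (H1), with constants that do not depend on
the base, and it covers trivial holonomy too. Under mild regularity
assumptions, the error is negligible when neighbouring masses are
asymptotically equal, whatever the edge weights. It is also negligible when
\[
d(x):=\sum_{x'}\Ec_1(x,x')=m_1(x)\deg_{\Gc_1}(x)
\]
tends to $0$. In addition, we find the range of validity of the conclusions
of \cite{GT}. For a finite fibre the answers are as follows.
\begin{enumerate}[1)]
\item $H$ has compact resolvent if and only if $\Hol_{\theta_2}\neq0$ or $A$
has compact resolvent. If $\Hol_{\theta_2}=0$, then
$\sigma_{\rm ess}(H)=\frac{|\Ic|}{m_2(\Vc_2)}\sigma_{\rm ess}(A)$.
\item The equality $\Dc(H^{1/2})=\Dc(H_0^{1/2})$ is equivalent to the
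boundedness of $d$ if $\Hol_{\theta_2}\neq0$, and to (H3) otherwise.
\item If $\Hol_{\theta_2}\neq0$, then \eqref{e:GT} holds for every mass
$m_1$ satisfying (H1) if and only if $d(x)\to0$. By comparison, (H3) asks
for $d=O(m_1)$.
\end{enumerate}
The next example shows what happens at this threshold and beyond it.

\begin{example}\label{x:intro}
Let $\Gc_2$ be finite and $\Hol_{\theta_2}\neq0$. Take $\Vc_1:=\Z^D$, $a>0$,
$\gamma\in\R$, and $\langle x\rangle:=1+\|x\|_{\R^D}$. For nearest
neighbours $x,x'$, set
\[
m_1(x):=\langle x\rangle^{-a},\qquad
\Ec_1(x,x'):=\xi_{xx'}\big(\langle x\rangle\langle x'\rangle\big)^{\gamma/2}.
\]
The pairs $(\xi,\theta_1)$ on the positively oriented edges are i.i.d., with
an arbitrary law on $(0,\infty)\times\R/2\pi\Z$. Let $\alpha:=D/a$ and let
$v_D$ be the volume of the unit ball. Almost surely,
\[
\lim_{\lambda\to\infty}\frac{\Nc_\lambda(H)}{v_D\lambda^\alpha}=
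\begin{cases}
\Tr L^{-\alpha}&\mbox{if }\gamma<0,\\
\int\Tr(L+sB)^{-\alpha}\,d\nu(s)&\mbox{if }\gamma=0,\\
\Tr L_{\rm Dir}^{-\alpha}&\mbox{if }\gamma>0.
\end{cases}
\]
Here $\nu$ is the density of states of the magnetic Laplacian of
$(\xi,\Z^D,1)$, and $L_{\rm Dir}$ is the compression of $L$ to the functions
vanishing on $\Ic$. The last trace is $0$ if $\Ic=\Vc_2$.
\end{example}

Even for $\xi=1$, only the range $\gamma\leq-a$ falls under \cite{GT}.
Heuristically, a particle near $x$ with energy $s$ along the base sees the
operator $w(x)(L+sB)$ in the fibre. Weak edges force $s=0$. Strong edges
force $s=\infty$ and expel the particle from $\Ic$.

Counting the eigenvalues of $H$ is a large coupling problem for the potential
$-\lambda m_1$. Density-of-states formulas for such problems appear in
\cite{ADH} in the continuum. On periodic graphs with power-like potentials
they are due to Korotyaev and Sloushch \cite{KS}; see also \cite{Ga}, and
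\cite{BSL} for bounds on $\Z^D$. In particular, Example \ref{x:intro} with
$\gamma=0$ and non-random $(\xi,\theta_1)$ follows from \cite{KS}. A related
formula for Dixmier traces is in \cite{AHMSZ}. Our estimate requires neither
periodicity, nor bounded edge weights, nor a power law for the mass.

The article is arranged as follows. Section \ref{s:setting} fixes the
framework. Section \ref{s:ess} treats the essential spectrum and the
form-domain. Section \ref{s:asymp} contains the central theorem and the Weyl
law. In Section \ref{s:range} we return to \eqref{e:GT}, add a second term
to it under (H3), and prove Example \ref{x:intro}.

\medskip
\noindent\textbf{Notation:} For a self-adjoint $T\geq0$, $\Nc_\lambda(T)$ is
the rank of $1_{[0,\lambda)}(T)$, and $\lambda_k(T)$ is the $k$-th eigenvalue
with multiplicity. By the min-max principle, $\Nc_\lambda(T)$ is the supremum
of the dimensions of the subspaces of a form core on which the form of
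$T-\lambda$ is negative definite. The trace and Hilbert--Schmidt norms are
$\|\cdot\|_1$ and $\|\cdot\|_2$. We set
$n(\lambda):=|\{x\in\Vc_1,\ w(x)<\lambda\}|$. A function $F$ is
\emph{regularly varying of index $\alpha$} if
$F(t\lambda)/F(\lambda)\to t^\alpha$ as $\lambda\to\infty$, for all $t>0$.

\section{Main results}

\subsection{The setting}\label{s:setting}
From here on, \textbf{(H1) and (H2$'$) are in force}. Set
$\Fc:=\ell^2(\Vc_2,m_2)$. The operator $B$ has rank $|\Ic|$ in $\Fc$, and
\[
|h|_\Ic^2:=\langle h,Bh\rangle=\sum_{y\in\Ic}|h(y)|^2.
\]
Let $\mu_1(s)\leq\mu_2(s)\leq\cdots$ be the eigenvalues of $L+sB$. Write
$\mu_j:=\mu_j(0)$, and let $(g_j)$ be an orthonormal basis with
$Lg_j=\mu_jg_j$. The vectors $e_{x,j}:=w(x)^{1/2}\delta_x\otimes g_j$ form
an orthonormal eigenbasis of $H_0$, with eigenvalues $\mu_jw(x)$.

We view a function $f$ on $\Vc$ as a map $x\mapsto f_x\in\Fc$, so that
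$\|f\|^2=\sum_xm_1(x)\|f_x\|^2$. Let $\Cc$ be the space of finitely supported
maps $\Vc_1\to\Dc(L^{1/2})$. Since $B$ is bounded, $\Cc$ is a form core for
$H$, as it is for $H_0$. On $\Cc$, the form of $H$ is $Q=\Qh+\Qv$, where
$\Qv(f):=\sum_x\|L^{1/2}f_x\|^2$ is the form of $H_0$ and
\begin{equation}\label{e:hor}
\Qh(f):=\frac12\sum_{x,x'}\Ec_1(x,x')
\big|f_x-e^{\rmi\theta_1(x,x')}f_{x'}\big|_\Ic^2
\leq2\|B\|\sum_xd(x)\|f_x\|^2.
\end{equation}
We write $Q_1$ for the form of $A$.

Let $K$ and $K_1$ be the operators obtained from $H$ and $A$ by replacing
$m_1$ with $1$. Then $K$ is the form sum $K_1\otimes B+1\otimes L$. Indeed,
an element of the form-domain of this sum splits into its restriction to
$\Vc_1\times\Ic$, made of $|\Ic|$ elements of $\Dc(K_1^{1/2})$, and a
remainder annihilated by $1\otimes B$. Both pieces can be approximated in
$\Cc$. Let $\nu_x$ be the spectral measure of $K_1$ at $\delta_x$. It is a
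probability measure on $[0,\infty)$ with mean $d(x)$, and it does not depend
on $m_1$. The spectral theorem for $K_1$ gives
\begin{equation}\label{e:tau}
\tau_x(t):=\big\|1_{[0,t)}(K)\,(1_{\{x\}}\otimes1)\big\|_2^2
=\int\Nc_t(L+sB)\,d\nu_x(s).
\end{equation}

For $S\subset\Vc_1$, we denote by $H_S$, $A_S$, $K_S$ the Dirichlet
restrictions. They are defined by closing the forms on the elements of the
cores that are supported in $S$.

\begin{remark}
For finite $\Ic$, the standing hypotheses are essentially forced by
discreteness. Suppose that $H$ has compact resolvent. Then so does
$H_{\{x\}}\simeq w(x)(L+d(x)B)$, whence (H2$'$). If there is $y\notin\Ic$,
the normalized functions $\delta_{(x,y)}$ are orthonormal and have energies
$w(x)\deg_{\Gc_2}(y)$, whence (H1).
\end{remark}

\subsection{Essential spectrum and form-domain}\label{s:ess}
For a finite fibre, $\mu_1=0$ if and only if $\Hol_{\theta_2}=0$, see
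\cite[Lemma 2.2]{GT}. In general, $L\phi=0$ forces
$\phi(y)=e^{\rmi\theta_2(y,y')}\phi(y')$ along the edges. So if $\mu_1=0$,
the kernel of $L$ is spanned by a unit vector $\phi$ of constant modulus,
and we set
\[
\beta:=|\phi|_\Ic^2=\frac{|\Ic|}{m_2(\Vc_2)}>0.
\]
The orthogonal projection onto $\phi$ need not commute with $B$. We use an
oblique projection instead, which splits the energy exactly.

\begin{lemma}\label{l:split}
Assume $\mu_1=0$. For $f\in\Cc$, set
$u(x):=\beta^{-1}\langle B\phi,f_x\rangle$ and $g:=f-u\otimes\phi$. There is
$c>0$, depending only on $(\Gc_2,\theta_2,\Ic)$, such that
\[
Q(f)=\beta Q_1(u)+Q(g)\qquad\mbox{and}\qquad Q(g)\geq c\sum_x\|g_x\|^2.
\]
\end{lemma}
\begin{proof}
We have $\langle B\phi,g_x\rangle=0$ for all $x$, so there is no cross term
in $\Qh$. There is none in $\Qv$ because $L\phi=0$. Let $g_x^\perp$ be the
component of $g_x$ orthogonal to $\phi$. Then
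$g_x=g_x^\perp-\beta^{-1}\langle B\phi,g_x^\perp\rangle\phi$, so
$\|g_x\|\leq(1+\|B\|/\beta)\|g_x^\perp\|$. Finally, $L$ is bounded below by
a positive constant on $\phi^\perp$.
\end{proof}

\begin{proposition}\label{p:ess}
\begin{enumerate}[1)]
\item If $\mu_1>0$, then $\sigma_{\rm ess}(H)=\emptyset$. Moreover,
$\Dc(H^{1/2})=\Dc(H_0^{1/2})$ if and only if $d$ is bounded. When this holds
and $\Vc_2$ is finite, this space is also $\Dc(\deg_\Gc^{1/2})$.
\item If $\mu_1=0$, then $\sigma_{\rm ess}(H)=\beta\,\sigma_{\rm ess}(A)$.
Moreover, $\Dc(H^{1/2})=\Dc(H_0^{1/2})$ if and only if (H3) holds.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\mu_1>0$, then $H_0$ has compact resolvent and $H\geq H_0$, as observed
in \cite{GT}. Let $\mu_1=0$. By Lemma \ref{l:split}, the projection
$f\mapsto u\otimes\phi$ is bounded for the form norm. Hence $\Dc(H^{1/2})$ is
the topological direct sum of $\Dc(A^{1/2})\otimes\phi$ and of the kernel
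$\Dc_1$ of this projection. The embedding of $\Dc_1$ into $\ell^2(\Vc,m)$ is
compact. Indeed,
\[
\sum_{w(x)\geq R}m_1(x)\|g_x\|^2\leq\frac{Q(g)}{cR},
\]
and for each of the finitely many other $x$, the map $g\mapsto g_x$ is
compact by (H2$'$). Now
\begin{align*}
Q(f)-\lambda\|f\|^2={}&\big[\beta Q_1(u)-\lambda\|u\|^2\big]
+\big[Q(g)+\|g\|^2\big]\\
&-\big[(1+\lambda)\|g\|^2
+2\lambda\,\mathrm{Re}\langle u\otimes\phi,g\rangle\big].
\end{align*}
The second bracket is the squared norm of $\Dc_1$, and the third is a compact
form. So the form of $H-\lambda$ is Fredholm on its form-domain if and only
if that of $\beta A-\lambda$ is. This identifies the essential spectra.

By the closed graph theorem, $\Dc(H^{1/2})=\Dc(H_0^{1/2})$ means that
$\Qh\leq C(\Qv+\|\cdot\|^2)$ on $\Cc$ for some $C$. The stated conditions
imply this by \eqref{e:hor}. Conversely, testing on $\delta_x\otimes h$ gives
\[
d(x)|h|_\Ic^2\leq C\big(\|L^{1/2}h\|^2+m_1(x)\|h\|^2\big).
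\]
Take $h=\delta_y$ with $y\in\Ic$ in case 1), and $h=\phi$ in case 2). Lastly,
if $\Vc_2$ is finite, $\mu_1>0$, and $d$ is bounded, then both $H_0$ and
$\deg_\Gc$ lie between positive multiples of $w\otimes1$.
\end{proof}

\subsection{The asymptotic of the counting function}\label{s:asymp}
For $\Lambda\in(0,\infty]$, we introduce the phase-space volume
\[
\Phi_\Lambda(\lambda):=\sum_{w(x)<\Lambda}\tau_x(\lambda m_1(x))
=\sum_{w(x)<\Lambda}\int\Nc_\lambda\big(w(x)(L+sB)\big)\,d\nu_x(s),
\]
and we write $\Phi:=\Phi_\infty$. The error is governed by the edges along
which the mass jumps. For $\rho\geq0$, let $d_\rho(x)$ be the sum of
$\Ec_1(x,x')$ over the $x'$ with $|\ln(m_1(x')/m_1(x))|>\rho$. Set
\[
\omega(x):=\min\Big(1,\ \inf_{\rho\geq0}\big(\rho+d_\rho(x)\big)\Big),\qquad
\Omega(\lambda):=\sum_{w(x)<\lambda}\omega(x).
\]
Two particular choices of $\rho$ give
\begin{equation}\label{e:omega}
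\omega(x)\leq d(x)\qquad\mbox{and}\qquad
\omega(x)\leq\max_{x'\sim x}\Big|\ln\frac{m_1(x')}{m_1(x)}\Big|.
\end{equation}

We need a way to compare spectral projections that tolerates a few
arbitrarily heavy edges. For $b=0$, the next lemma is a form of the
$\sin\Theta$ theorem of Davis and Kahan \cite{DK}. The use of a low rank
right-hand side in a Sylvester equation is familiar in numerical linear
algebra, e.g., \cite{BT}.

\begin{lemma}\label{l:syl}
Let $X,Y\geq0$ be self-adjoint operators in two Hilbert spaces, and let $J$
be a contraction with $J\Dc(Y)\subset\Dc(X)$. Assume that $XJ-JY=T_1+T_2$ on
$\Dc(Y)$, where $T_1$ is bounded of rank at most $b<\infty$ and $T_2$ is
Hilbert--Schmidt. Then, for $0<t<t'$,
\[
\big\|1_{[t',\infty)}(X)\,J\,1_{[0,t)}(Y)\big\|_2^2
\leq\frac{t'b}{t'-t}+\frac{\|T_2\|_2^2}{(t'-t)^2}.
\]
\end{lemma}
\begin{proof}
Call $Z$ the operator on the left. Set $\Pi:=1_{[0,t)}(Y)$, $Y_-:=Y\Pi$,
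$X_-:=X^{-1}1_{[t',\infty)}(X)$, and $q:=t/t'$. Then
$\|X_-\|\,\|Y_-\|\leq q<1$ and
\[
Z=X_-ZY_-+X_-(T_1+T_2)\Pi.
\]
Iterating this identity shows that $Z$ is Hilbert--Schmidt. Let $E$ be the
orthogonal projection onto $\ker(T_1\Pi)$. Since $1-E$ has rank at most $b$
and $\|Z\|\leq1$,
\[
\|Z\|_2^2\leq b+\|ZE\|_2^2
\leq b+\Big(q\|Z\|_2+\frac{\|T_2\|_2}{t'}\Big)^2
\leq b+q\|Z\|_2^2+\frac{\|T_2\|_2^2}{(1-q)t'^2},
\]
by convexity of the square. Rearranging gives the claim.
\end{proof}

The following localization estimate is the heart of the proof.

\begin{proposition}\label{p:key}
Let $\eps\in(0,1]$ and $\Lambda_0>0$. There is
$\Lambda\in[\Lambda_0,2\Lambda_0]$, depending only on $\eps$, $\Lambda_0$,
and $\Gc_1$, with the following property. Set $S_0:=\{w\geq\Lambda\}$ and
$F(\lambda):=\Phi_\Lambda(\lambda)+\Nc_\lambda(H_{S_0})$. Then, for all
$\lambda>0$,
\begin{gather*}
F(e^{-\eps}\lambda)-\Rc\leq\Nc_\lambda(H)\leq F(e^\eps\lambda)+\Rc,\\
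\Rc:=C\eps^{-3}(1+\Lambda_0/\lambda)^2\,\Omega(2\Lambda_0),
\end{gather*}
where $C$ depends only on $|\Ic|$ and $\|B\|$.
\end{proposition}
\begin{proof}
Set $\eta:=\eps/3$. Given $\Lambda\in[\Lambda_0,e^\eta\Lambda_0]$, we cut the
finite set $\Vc_1\setminus S_0$ into the shells
\[
S_k:=\{x,\ a_k<m_1(x)\leq e^\eta a_k\},\qquad
a_k:=e^{(k-1)\eta}/\Lambda,\qquad k\geq1.
\]
For $x\in S_k$ with $k\geq1$, set $r(x):=\sum_{x'\notin S_k}\Ec_1(x,x')$.
Set also $\Sigma_k:=\sum_{x\in S_k}\min(1,r(x))$ and
$\Sigma:=\sum_{k\geq1}\Sigma_k$.

\smallskip
\noindent\textbf{Step 1:} We choose $\Lambda$ by the usual random shift
argument. Draw $\ln\Lambda$ uniformly in $[\ln\Lambda_0,\ln\Lambda_0+\eta]$,
and fix $x$ and $\rho\geq0$. The grid $\ln\Lambda+\eta\Z$ comes within
distance $\rho$ of $\ln w(x)$ with probability at most $2\rho/\eta$. If it
does not, and if $x\notin S_0$, then $r(x)\leq d_\rho(x)$. Thus the expected
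contribution of $x$ to $\Sigma$ is at most $\min(1,2\rho/\eta+d_\rho(x))$ for
every $\rho$, hence at most $2\omega(x)/\eta$. It vanishes if
$w(x)\geq2\Lambda_0$. We can therefore fix $\Lambda$ such that
\begin{equation}\label{e:Sigma}
\Sigma\leq2\eta^{-1}\Omega(2\Lambda_0).
\end{equation}

\noindent\textbf{Step 2:} We decouple the shells. For $f\in\Cc$, set
$Q^\sharp(f):=\sum_{k\geq0}Q(1_{S_k}f)$. This is the form of
$H^\sharp:=\bigoplus_{k\geq0}H_{S_k}$. An edge between two different $S_k$
has an end $x\notin S_0$; call $x'$ the other end. This edge contributes
$\Ec_1(x,x')(|f_x|_\Ic^2+|f_{x'}|_\Ic^2)$ to $Q^\sharp(f)$, and at most
\[
2\Ec_1(x,x')|f_x|_\Ic|f_{x'}|_\Ic\leq
\Ec_1(x,x')\Big(\frac\eta3|f_{x'}|_\Ic^2+\frac3\eta|f_x|_\Ic^2\Big)
\]
to $|Q(f)-Q^\sharp(f)|$. Summing over these edges,
\[
|Q(f)-Q^\sharp(f)|\leq\frac\eta3Q^\sharp(f)
+\frac3\eta\sum_{x\notin S_0}r(x)|f_x|_\Ic^2.
\]
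Call $x\notin S_0$ \emph{bad} if $9\|B\|r(x)>\eta^2\lambda/\Lambda$. The
functions with $|f_x|_\Ic=0$ at every bad $x$ form a subspace of $\Cc$ of
codimension at most
\[
b_0:=|\Ic|\Big(1+\frac{9\|B\|\Lambda}{\eta^2\lambda}\Big)\Sigma.
\]
Since $m_1>1/\Lambda$ outside $S_0$, on this subspace we have
$|Q-Q^\sharp|\leq\frac\eta3(Q^\sharp+\lambda\|\cdot\|^2)$. As
$(1+\eta/3)/(1-\eta/3)\leq e^\eta$, the min-max principle yields
\begin{equation}\label{e:dec}
\Nc_{e^{-\eta}\lambda}(H^\sharp)-b_0\leq\Nc_\lambda(H)
\leq\Nc_{e^\eta\lambda}(H^\sharp)+b_0.
\end{equation}

\noindent\textbf{Step 3:} We count the eigenvalues in a shell $S=S_k$,
$k\geq1$. Let $J$ be the inclusion of $\ell^2(S,1)\otimes\Fc$ into
$\ell^2(\Vc_1,1)\otimes\Fc$. It maps $\Dc(K_S)=\ell^2(S,1)\otimes\Dc(L)$
into $\Dc(K)$, and $KJ-JK_S=T$, where $T$ has the finitely many blocks
\[
T_{x',x}=-\Ec_1(x',x)e^{\rmi\theta_1(x',x)}B,\qquad x\in S,\ x'\notin S.
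\]
By duality, $J^*\Dc(K)\subset\Dc(K_S)$ and $K_SJ^*-J^*K=-T^*$. Let $T_1$
collect the columns $x$ with $r(x)>1$, and let $T_2:=T-T_1$. Then $T_1$ has
rank at most $|\Ic|\Sigma_k$, and $\|T_2\|_2^2\leq|\Ic|\,\|B\|^2\Sigma_k$.

Take $t\geq\lambda/(e\Lambda)$ and $t':=e^\eta t$. For both $J$ and $J^*$,
the bound of Lemma \ref{l:syl} is at most
$b_k:=C\eta^{-2}(1+\Lambda/\lambda)^2\Sigma_k$. Splitting the spectrum of
$K_S$, and then that of $K$, at $t'$, we get from \eqref{e:tau}
\begin{align*}
\sum_{x\in S}\tau_x(t)&=\|J^*1_{[0,t)}(K)\|_2^2\leq\Nc_{t'}(K_S)+b_k,\\
\Nc_t(K_S)&=\|J1_{[0,t)}(K_S)\|_2^2\leq\sum_{x\in S}\tau_x(t')+b_k.
\end{align*}
The operators $H_S$ and $K_S$ come from the same form, and
$a_k<m_1\leq e^\eta a_k$ on $S$. Since $a_k\geq1/\Lambda$, we infer
\begin{align*}
\Nc_{e^\eta\lambda}(H_S)&\leq\Nc_{e^{2\eta}\lambda a_k}(K_S)
\leq\sum_{x\in S}\tau_x\big(e^{3\eta}\lambda m_1(x)\big)+b_k,\\
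\Nc_{e^{-\eta}\lambda}(H_S)&\geq\Nc_{e^{-\eta}\lambda a_k}(K_S)
\geq\sum_{x\in S}\tau_x\big(e^{-3\eta}\lambda m_1(x)\big)-b_k.
\end{align*}
We sum over $k\geq1$ and insert the result in \eqref{e:dec}. By
\eqref{e:Sigma}, $\sum_{k\geq0}b_k\leq\Rc$ for a suitable $C$.
\end{proof}

When $\mu_1=0$, the operator $\beta A$ has its own phase-space volume, which
has to be subtracted. For $\Lambda<\infty$, set
\[
\Phi^0_\Lambda(\lambda):=\sum_{w(x)<\Lambda}
\nu_x\big([0,\lambda m_1(x)/\beta)\big),
\qquad\Psi_\Lambda:=\Phi_\Lambda-\Phi^0_\Lambda.
\]
Testing on $\phi$ gives $\mu_1(s)\leq\beta s$. Hence $\Psi_\Lambda(\lambda)$
is a sum of non-negative terms, and it is non-decreasing in $\Lambda$.

\begin{theorem}\label{t:main}
Assume (H2$'$). There is a constant $C$, depending only on
$(\Gc_2,\theta_2,\Ic)$, such that the following holds for every
$(\Gc_1,\theta_1)$ satisfying (H1), every $\lambda>0$, and every
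$\eps\in(0,1]$.
\begin{enumerate}[1)]
\item If $\mu_1>0$, then
\[
\Phi(e^{-\eps}\lambda)-C\eps^{-3}\Omega(C\lambda)\leq\Nc_\lambda(H)
\leq\Phi(e^\eps\lambda)+C\eps^{-3}\Omega(C\lambda).
\]
\item If $\mu_1=0$, then
\begin{align*}
\Nc_\lambda(H)&\leq\Nc_{e^{3\eps}\lambda}(\beta A)
+\Psi_{C\lambda/\eps}(e^\eps\lambda)+C\eps^{-5}\Omega(C\lambda/\eps),\\
\Nc_\lambda(H)&\geq\Nc_{e^{-2\eps}\lambda}(\beta A)
+\Psi_{\lambda/\eps}(e^{-\eps}\lambda)-C\eps^{-5}\Omega(C\lambda/\eps).
\end{align*}
\end{enumerate}
In particular, in case 1), $\Nc_\lambda(H)\sim\Phi(\lambda)$ whenever $\Phi$
is regularly varying and $\Omega=o(\Phi)$.
\end{theorem}
\begin{proof}
1) Apply Proposition \ref{p:key} with $\Lambda_0:=e\lambda/\mu_1$. We have
$H_{S_0}\geq e\lambda$, and $w(x)(L+sB)\geq e\lambda$ for $x\in S_0$. Hence
$F=\Phi$ on $(0,e\lambda]$.

2) Take $\Lambda_0:=\max(1,2e/c)\lambda/\eps$, with $c$ from Lemma
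\ref{l:split}. We claim that
\begin{equation}\label{e:outer}
\Nc_t(\beta A_{S_0})\leq\Nc_t(H_{S_0})\leq\Nc_{e^\eps t}(\beta A_{S_0}),
\qquad 0<t\leq e\lambda.
\end{equation}
For the first inequality, test on the functions $u\otimes\phi$. For the
second, take $f\in\Cc$ supported in $S_0$ and split it as in Lemma
\ref{l:split}. Since
$\|f_x\|^2\leq e^\eps|u(x)|^2+2\eps^{-1}\|g_x\|^2$,
\[
Q(f)-t\|f\|^2\geq\beta Q_1(u)-e^\eps t\|u\|^2
+\Big(c-\frac{2t}{\eps\Lambda}\Big)\sum_x\|g_x\|^2.
\]
The last term is non-negative. Consider a subspace on which the left side is
negative definite. The map $f\mapsto u$ is injective on it, and
$\beta Q_1-e^\eps t\|\cdot\|^2$ is negative definite on its image. This
proves \eqref{e:outer}.

Next, $\beta A$ is the Laplacian of the product whose fibre is a single point
of mass $1/\beta$. Proposition \ref{p:key} thus applies to it, with the
\emph{same} $\Lambda$ and with $\Phi^0_\Lambda$ in place of $\Phi_\Lambda$.
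Together with \eqref{e:outer}, and with
$\Rc':=C\eps^{-5}\Omega(2\Lambda_0)$, we obtain
\begin{align*}
\Nc_\lambda(H)&\leq\Phi_\Lambda(e^\eps\lambda)
+\Nc_{e^{2\eps}\lambda}(\beta A_{S_0})+\Rc',\\
\Nc_{e^{3\eps}\lambda}(\beta A)&\geq\Phi^0_\Lambda(e^{2\eps}\lambda)
+\Nc_{e^{2\eps}\lambda}(\beta A_{S_0})-\Rc',\\
\Nc_\lambda(H)&\geq\Phi_\Lambda(e^{-\eps}\lambda)
+\Nc_{e^{-\eps}\lambda}(\beta A_{S_0})-\Rc',\\
\Nc_{e^{-2\eps}\lambda}(\beta A)&\leq\Phi^0_\Lambda(e^{-\eps}\lambda)
+\Nc_{e^{-\eps}\lambda}(\beta A_{S_0})+\Rc'.
\end{align*}
Eliminate $A_{S_0}$ from each pair of lines. To conclude, use
$\Phi^0_\Lambda(e^{2\eps}\lambda)\geq\Phi^0_\Lambda(e^\eps\lambda)$ and the
monotonicity of $\Psi_\Lambda$ in $\Lambda$.
\end{proof}

We now make the constants explicit. The functions $\mu_j(\cdot)$ are
continuous and non-decreasing, so they have limits
$\mu_j(\infty)\in(0,\infty]$. We agree that $\infty^{-\alpha}=0$.

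\begin{corollary}\label{c:weyl}
Let $\Vc_2$ be finite and let $n$ be regularly varying of index $\alpha>0$.
Assume that $\Omega=o(n)$ and that
$n(\lambda)^{-1}\sum_{w(x)<\lambda}\nu_x$ converges weakly to $\nu$ on the
compact space $[0,\infty]$. Set $\zeta(s):=\sum_j\mu_j(s)^{-\alpha}$.
\begin{enumerate}[1)]
\item If $\Hol_{\theta_2}\neq0$, then
\[
\lim_{\lambda\to\infty}\frac{\Nc_\lambda(H)}{n(\lambda)}
=\int_{[0,\infty]}\zeta\,d\nu.
\]
\item If $\Hol_{\theta_2}=0$ and
$\Nc_\lambda(A)/n(\lambda)\to\ell\in[0,\infty)$, then
\[
\lim_{\lambda\to\infty}\frac{\Nc_\lambda(H)}{n(\lambda)}
=\frac{\ell}{\beta^\alpha}+\nu(\{0\})\sum_{j\geq2}\mu_j^{-\alpha}
+\int_{(0,\infty]}\big(\zeta(s)-(\beta s)^{-\alpha}\big)\,d\nu(s)<\infty.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Fix $R>0$. On $[0,R]\times[0,\infty]$, the measures
$n(\lambda)^{-1}\sum_{w(x)<R\lambda}\delta_{w(x)/\lambda}\otimes\nu_x$
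converge weakly to $d(t^\alpha)\otimes\nu$. To see this, test them on
$1_{[0,t_0)}(t)\varphi(s)$ with $\varphi$ continuous. The boundary of
$\{t<\min(R,1/\mu_j(s))\}$ lies in the graph of a continuous function of $s$,
so it is negligible for the limit. Therefore
\[
\frac{\Phi_{R\lambda}(\lambda)}{n(\lambda)}\to
\sum_j\int\min\Big(R,\frac1{\mu_j(s)}\Big)^\alpha d\nu(s).
\]
In case 1), $\Phi(\lambda)=\Phi_{R\lambda}(\lambda)$ for $R=1/\mu_1$. We let
$\lambda\to\infty$ and then $\eps\to0$ in Theorem \ref{t:main}.

In case 2), we get in the same way
$\Phi^0_{R\lambda}(\lambda)/n(\lambda)\to
\int\min(R,(\beta s)^{-1})^\alpha d\nu$.
Hence $\Psi_{R\lambda}(\lambda)/n(\lambda)$ has a finite limit $\psi(R)$. We
have $\mu_1(0)=0$, and $0<\mu_1(s)\leq\beta s$ for $s>0$. By monotone
convergence, as $R\to\infty$, $\psi(R)$ increases to the sum of the last two
terms of the formula. We again let $\lambda\to\infty$ and $\eps\to0$. The
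limit is finite because of the upper bound with $\eps=1$.
\end{proof}

\begin{remark}
Some control of $\Omega$ is indispensable. Take a finite fibre with $m_2=1$,
$\Ic=\Vc_2$, and $\mu_1>0$. On the half-line $\{1,2,\ldots\}$, with
$\theta_1=0$, set
\begin{gather*}
\Ec_1(2k-1,2k):=k,\qquad\Ec_1(2k,2k+1):=1/k,\\
m_1(2k-1):=k^{-1/2},\qquad m_1(2k):=3k^{-1/2}.
\end{gather*}
Removing the light edges perturbs $K_1$ by a compact operator and $H$ by a
bounded one. Thus $\nu=(\delta_0+\delta_\infty)/2$. Since
$n(\lambda)\sim10\lambda^2$, the formula in 1) would give
$5\lambda^2\Tr L^{-2}$. However, for each $j$, the $k$-th heavy edge carries
one eigenvalue equivalent to $\mu_j\sqrt k/2$ and another one larger than
$k^{3/2}$. So $\Nc_\lambda(H)\sim4\lambda^2\Tr L^{-2}$.
\end{remark}

\subsection{Comparison with the transverse operator}\label{s:range}
We return to \eqref{e:GT}. No assumption on $\Omega$ is made in this section.

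\begin{theorem}\label{t:range}
Assume $\mu_1>0$.
\begin{enumerate}[1)]
\item If $d(x)\to0$ as $x\to\infty$, then \eqref{e:GT} holds.
\item Let $\Vc_2$ be finite and let $n$ be regularly varying of index
$\alpha>0$. Then \eqref{e:GT} holds if and only if
\begin{equation}\label{e:dens}
|\{x,\ w(x)<\lambda,\ d(x)>\delta\}|=o(n(\lambda))
\quad\mbox{for all }\delta>0.
\end{equation}
\item Let $\Vc_2$ be finite and fix $\Ec_1$ and $\theta_1$. Then
\eqref{e:GT} holds for every $m_1$ satisfying (H1) if and only if
$d(x)\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) By \eqref{e:hor}, for every $\eps>0$ there is $C_\eps$ such that
$H_0\leq H\leq(1+\eps)H_0+C_\eps$. The min-max principle concludes.

2) Note that
$\Nc_\lambda(H_0)=\sum_jn(\lambda/\mu_j)\sim n(\lambda)\Tr L^{-\alpha}$.
Assume \eqref{e:dens} and set $t:=1+2\delta\|B\|/\mu_1$. By \eqref{e:hor},
$Q\leq t\Qv$ on the span of the $e_{x,j}$ with $d(x)\leq\delta$. Hence
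$\Nc_{t\lambda}(H)\geq\Nc_\lambda(H_0)-o(n(\lambda))$. As $\alpha>0$, we get
$\Nc_{t^2\lambda}(H)\geq\Nc_\lambda(H_0)$ for large $\lambda$. So
$\lambda_k(H_0)\leq\lambda_k(H)\leq t^2\lambda_k(H_0)$ for large $k$, and we
let $\delta\to0$.

Conversely, assume \eqref{e:GT}. Fix an integer $p>\alpha+1$ and set
\[
X:=\lambda(H+\lambda)^{-1}\leq X_0:=\lambda(H_0+\lambda)^{-1}.
\]
By regular variation, $X_0^{p-1}$ is of trace class and
$\Tr X_0^p=O(n(\lambda))$. By \eqref{e:GT}, for each $t>1$ there is $k_t$
such that $\Tr X^p\geq t^{-p}\Tr X_0^p-k_t$ for all $\lambda$. Moreover, if
$f$ is a normalized eigenvector of $X$, Jensen's inequality gives
\[
\langle f,X_0^{p-1}f\rangle\geq\langle f,X_0f\rangle^{p-1}
\geq\langle f,X^{p-1}f\rangle.
\]
Thus $\Tr X_0^{p-1}X\geq\Tr X^p$, and
\begin{equation}\label{e:small}
0\leq\Tr X_0^{p-1}(X_0-X)\leq\Tr X_0^p-\Tr X^p=o(n(\lambda)).
\end{equation}
We expand the first trace in the basis $(e_{x,j})$. All the terms are
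non-negative, and we bound some of them from below.

Fix $j$ with $Bg_j\neq0$, and let $d(x)>\delta$. With
$\kappa:=\mu_1/\|B\|$, we have $\|L^{1/2}h\|^2\geq\kappa|h|_\Ic^2$. For
$f\in\Cc$, $x'\sim x$, and $E:=\Ec_1(x,x')\leq d(x)$, minimizing over
$f_{x'}$ gives
\[
E\big|f_x-e^{\rmi\theta_1(x,x')}f_{x'}\big|_\Ic^2+\kappa|f_{x'}|_\Ic^2
\geq\frac{\kappa E}{\kappa+E}|f_x|_\Ic^2
\geq\frac{\kappa E}{\kappa+d(x)}|f_x|_\Ic^2.
\]
We sum over $x'\sim x$. With $s:=\kappa\delta/(\kappa+\delta)$ and
$v:=\lambda m_1(x)$, this yields
\[
Q(f)+\lambda\|f\|^2\geq\langle f_x,(L+sB+v)f_x\rangle.
\]
Consequently,
\begin{align*}
\langle e_{x,j},Xe_{x,j}\rangle
&=\sup_{f\in\Cc\setminus\{0\}}
\frac{v|\langle g_j,f_x\rangle|^2}{Q(f)+\lambda\|f\|^2}
\leq v\langle g_j,(L+sB+v)^{-1}g_j\rangle\\
&<\frac{v}{\mu_j+v}=\langle e_{x,j},X_0e_{x,j}\rangle.
\end{align*}
The last inequality is strict because
$s\mapsto\langle g_j,(L+sB+v)^{-1}g_j\rangle$ is non-increasing, with
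derivative $-|g_j|_\Ic^2/(\mu_j+v)^2<0$ at $s=0$. Fix $R>1$. By continuity in
$v$, when $1\leq v\leq R$ the term $(x,j)$ in \eqref{e:small} is at least a
positive constant independent of $x$ and $\lambda$. So only $o(n(\lambda))$
vertices satisfy $\lambda/R\leq w(x)<\lambda$ and $d(x)>\delta$. Since
$n(\lambda/R)\sim R^{-\alpha}n(\lambda)$ and $R$ is arbitrary,
\eqref{e:dens} follows.

3) One direction is 1). If $d$ does not tend to $0$, there are $\delta>0$
and an enumeration $(x_k)_{k\geq1}$ of $\Vc_1$ with $d(x_{2k})>\delta$ for
all $k$. For $m_1(x_k):=1/k$, we have $n(\lambda)\sim\lambda$ and
\eqref{e:dens} fails.
\end{proof}

For the cusps of \cite{GT}, the bounded remainder
$\lambda_k(H)-\lambda_k(H_0)$ can be identified on average.

\begin{proposition}\label{p:second}
Assume (H1), (H2), (H3), $\Hol_{\theta_2}\neq0$, and
$n(\lambda+1)\sim n(\lambda)$. Enumerate the pairs $(x,j)$ so that
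$\lambda_k(H_0)=\mu_{j_k}w(x_k)$. Then, as $N\to\infty$,
\[
\sum_{k\leq N}\big(\lambda_k(H)-\lambda_k(H_0)\big)
=\sum_{k\leq N}\deg_{\Gc_1}(x_k)\,|g_{j_k}|_\Ic^2+o(N).
\]
\end{proposition}
\begin{proof}
Write $E_k:=\lambda_k(H_0)$, $e_k:=e_{x_k,j_k}$, and $T:=A\otimes B$, which
is bounded and non-negative. Let $\Pi_0$ project onto $e_1,\ldots,e_N$, and
let $\Pi$ project onto the first $N$ eigenvectors of $H$. Since
$\langle e_k,Te_k\rangle=\deg_{\Gc_1}(x_k)|g_{j_k}|_\Ic^2$, the claim is that
$G:=\Tr H(\Pi_0-\Pi)$ is $o(N)$. By Ky Fan's principle, $G\geq0$. With
$c_k:=\|(1-\Pi)e_k\|^2$, expanding in the basis $(e_k)$ gives
\[
0\leq\sum_{k\leq N}(E_N-E_k)c_k\leq\Tr(H_0-E_N)(\Pi-\Pi_0)
=\Tr T(\Pi_0-\Pi)-G\leq N\|T\|.
\]
Hence $\sum_{k\leq N}c_k\leq N\|T\|/R+N-\Nc_{E_N-R}(H_0)$ for every $R>0$.
As $N\leq\Nc_{E_N+1}(H_0)\sim\Nc_{E_N-R}(H_0)$, we get
$\|\Pi-\Pi_0\|_2^2=2\sum_{k\leq N}c_k=o(N)$. The same display now gives
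\[
G\leq\|T\|\,\|\Pi-\Pi_0\|_1\leq\|T\|\sqrt{2N}\,\|\Pi-\Pi_0\|_2=o(N).
\qedhere
\]
\end{proof}

It remains to justify the example of the introduction.

\begin{proof}[Proof of Example \ref{x:intro}]
We have $n(\lambda)\sim v_D\lambda^\alpha$. By \eqref{e:omega},
$\omega(x)=O(1/\langle x\rangle)$ for any edge weights, so $\Omega=o(n)$. By
Corollary \ref{c:weyl}, it suffices to identify $\nu$. Densities below are
taken along Euclidean balls, and statements about them hold almost surely by
the law of large numbers.

Let $\gamma<0$. The vertices incident to an edge with $\xi>R$ have upper
density at most $2D\,\mathbb{P}(\xi>R)$, and $d(x)\to0$ along the other
vertices. Since $\nu_x$ has mean $d(x)$ and $R$ is arbitrary,
$\nu=\delta_0$.

Let $\gamma=0$. The family $(\nu_x)$ is stationary and ergodic. The ergodic
theorem for $\Z^D$, applied to a countable dense subset of $C([0,\infty])$,
gives $\nu=\mathbb{E}\nu_0$. This is the density of states.

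Let $\gamma>0$ and fix $N\geq1$. Suppose that the $N$ edges of the segment
from $x$ to $x+(N,0,\ldots,0)$ all have weight at least $N^2$. For $x'$ on
this segment and $u$ finitely supported, the Cauchy--Schwarz inequality gives
$|u(x)|\leq|u(x')|+(Q_1(u)/N)^{1/2}$. Squaring and averaging over $x'$,
\[
|u(x)|^2\leq\frac2N\Big(\sum_{z}|u(z)|^2+Q_1(u)\Big),
\qquad\mbox{that is,}\qquad\int\frac{d\nu_x(s)}{1+s}\leq\frac2N.
\]
Since $\gamma>0$, the remaining vertices $x$ have upper density at most
$N\,\mathbb{P}(\xi<\delta)$ for every $\delta>0$, hence density $0$. As $N$
is arbitrary, $\nu=\delta_\infty$. Finally, by monotone convergence of forms,
$(L+sB)^{-1}\to L_{\rm Dir}^{-1}\oplus0$ as $s\to\infty$. Hence
$\zeta(\infty)=\Tr L_{\rm Dir}^{-\alpha}$.
\end{proof}

\begin{thebibliography}{BGKLM}

\bibitem[ADH]{ADH} S.~Alama, P.~Deift, and R.~Hempel, \emph{Eigenvalue
branches of the Schr\"odinger operator $H-\lambda W$ in a gap of
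$\sigma(H)$}, Comm. Math. Phys. 121 (1989).

\bibitem[AEG]{AEG} N.~Athmouni, M.~Ennaceur, and S.~Gol\'enia,
\emph{Spectral analysis of the Laplacian acting on discrete cusps and
funnels}, arXiv:1902.04467.

\bibitem[AEG2]{AEG2} N.~Athmouni, M.~Ennaceur, and S.~Gol\'enia,
\emph{Spectral analysis of the magnetic Laplacian acting on discrete
funnels}, arXiv:2507.05766.

\bibitem[AHMSZ]{AHMSZ} N.~Azamov, E.~Hekkelman, E.~McDonald, F.~Sukochev, and
D.~Zanin, \emph{An application of singular traces to crystals and
percolation}, arXiv:2202.03676.

\bibitem[BSL]{BSL} V.~Bach, W.~de Siqueira Pedra, and S.~Lakaev,
\emph{Bounds on the discrete spectrum of lattice Schr\"odinger operators},
arXiv:1709.02966.

\bibitem[BT]{BT} B.~Beckermann and A.~Townsend, \emph{On the singular values
of matrices with displacement structure}, SIAM J. Matrix Anal. Appl. 38
(2017).

\bibitem[BGKLM]{BGKLM} M.~Bonnefont, S.~Gol\'enia, M.~Keller, S.~Liu, and
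F.~M\"unch, \emph{Magnetic sparseness and Schr\"odinger operators on graphs},
arXiv:1711.10418.

\bibitem[DK]{DK} C.~Davis and W.~M.~Kahan, \emph{The rotation of eigenvectors
by a perturbation. III}, SIAM J. Numer. Anal. 7 (1970).

\bibitem[Ga]{Ga} S.~Gao, \emph{Eigenvalues of the discrete Schr\"odinger
operator in the large coupling constant limit}, arXiv:2502.11257.

\bibitem[GM]{GM} S.~Gol\'enia and S.~Moroianu, \emph{Spectral analysis of
magnetic Laplacians on conformally cusp manifolds}, Ann. Henri Poincar\'e 9
(2008).

\bibitem[GT]{GT} S.~Gol\'enia and F.~Truc, \emph{The magnetic Laplacian
acting on discrete cusps}, Doc. Math. 22 (2017), 1709--1727,
arXiv:1507.02638.

\bibitem[KS]{KS} E.~Korotyaev and V.~Sloushch, \emph{Asymptotics and
estimates of the discrete spectrum of the Schr\"odinger operator on a
discrete periodic graph}, arXiv:1903.11810.

\bibitem[MT]{MT} A.~Morame and F.~Truc, \emph{Counting function of the
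embedded eigenvalues for some manifold with cusps, and magnetic Laplacian},
mp\_arc 11-128.

\end{thebibliography}

\end{document}
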